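\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Bernoulli Splitting and Sofic Entropy of Gaussian Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes computed the sofic entropy of a Gaussian action, up to deciding whether it equals $-\infty$. We strengthen his theorem in two ways. First, for every countably infinite group, the part of a faithful representation that is absolutely continuous with respect to the regular representation splits off from the Gaussian action as a Bernoulli shift. This determines which Gaussian actions are Bernoulli. Second, we decide when the entropy is $-\infty$, by an inequality for singular values. The criterion is exact for every representation when the sofic approximation comes from finite quotient groups, and for every sofic approximation when the representation has no outlying eigenvalue of finite multiplicity. An example shows that these hypotheses cannot both be dropped.
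\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the entropy of Gaussian actions and the structure that produces it. The entropy theory of Kolmogorov and Sina\u{\i} extends to amenable groups, where Ornstein and Weiss \cite{OW} developed an accompanying theory of Bernoulli shifts. Bowen \cite{Bow} and Kerr--Li \cite{KL} extended entropy to sofic groups by counting finite models of an action along a sofic approximation $\Sigma$. Two things change in this generality. An action may have no finite models, in which case its entropy is $-\infty$, and a factor of a Bernoulli shift need not be Bernoulli \cite{Popa}.

Throughout, $\Gamma$ is a countably infinite group, Hilbert spaces are real and separable, and $\lambda$ is the left regular representation on $\ell^2(\Gamma)$. We write $\pi\ll\lambda$ if $\pi$ embeds into $\lambda^{\oplus\infty}$. An orthogonal representation $\rho$ decomposes uniquely as $\rho_a\oplus\rho_s$, where $\rho_a\ll\lambda$ and no nonzero subrepresentation of $\rho_s$ embeds into $\lambda$. Let $\Gamma\actson X_\rho$ be the Gaussian action. For sofic $\Gamma$, Hayes \cite[Theorem 1.1]{Hayes} proved that
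\begin{equation}\label{E:Hayes}
h_\Sigma(X_\rho)=\begin{cases}
-\infty,&\text{if } h_\Sigma(X_{\rho_s})=-\infty,\\
0,&\text{if } h_\Sigma(X_{\rho_s})\ne-\infty\text{ and }\rho_a=0,\\
\infty,&\text{if } h_\Sigma(X_{\rho_s})\ne-\infty\text{ and }\rho_a\ne0.
\end{cases}
\end{equation}
Seward \cite{SewK} later proved the counterpart of the singular case for Rokhlin entropy. These results leave two questions. What is the action $X_{\rho_a}$ that carries the entropy? And when does the first case of \eqref{E:Hayes} occur? Our answer to the first question needs no soficity.

\begin{theorem}\label{T:split}
Let $\Gamma$ be any countably infinite group and $\rho$ an orthogonal representation with $\rho_a\ne0$. Then $N=\ker\rho$ is finite, and
\[\Gamma\actson X_\rho\ \cong\ \Gamma\actson X_{\rho_s}\times[0,1]^{\Gamma/N}\]
by an isomorphism which is the identity on the factor $X_{\rho_s}$.
\end{theorem}

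\begin{cor}\label{C:class}
Let $\rho,\rho'$ be orthogonal representations of a countably infinite group.
\begin{enumerate}
\item $X_\rho$ is isomorphic to a nontrivial Bernoulli shift if and only if $\rho$ is faithful and $\rho\ll\lambda$. In that case $X_\rho\cong[0,1]^\Gamma$.
\item $X_\rho\cong X_{\rho'}$ if and only if $\ker\rho=\ker\rho'$, $X_{\rho_s}\cong X_{\rho'_s}$, and $\rho_a,\rho'_a$ are both zero or both nonzero.
\end{enumerate}
\end{cor}

For amenable groups, (1) can be deduced from \cite{OW}. The spectral obstruction to being Bernoulli is standard (see e.g.\ \cite{Bou}). To our knowledge the sufficiency in (1) is new for general groups.

For the second question we need a definition. Let $\Sigma=(\sigma_i\colon\Gamma\to S_{d_i})$, and view permutations as matrices. Write $\tr$ for the normalized trace and $s_1(T)\geq s_2(T)\geq\cdots$ for the singular values of a matrix $T$. A \emph{weight} on a finite set $F\subseteq\Gamma$ is a family $D=(D_g)_{g\in F}$ of diagonal $d_i\times d_i$ matrices with entries in $[-1,1]$. It defines a weighted adjacency matrix and an element of the real group ring,
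\[\sigma_i(D)=\sum_{g\in F}D_g\sigma_i(g),\qquad \overline D=\sum_{g\in F}\tr(D_g)\,g\in\RR(\Gamma).\]

\begin{definition}\label{D:dom}
We say that $\Sigma$ \emph{dominates} $\rho$ if for all finite $F\subseteq\Gamma$, $k\in\NN$ and $\varepsilon>0$ there are infinitely many $i$ such that
\begin{equation}\label{E:dom}
\|\rho(\overline D)\|\leq s_k(\sigma_i(D))+\varepsilon\qquad\text{for every weight $D$ on $F$.}
\end{equation}
We call $\Sigma$ \emph{homogeneous} if the centralizer of $\sigma_i(\Gamma)$ in $S_{d_i}$ is transitive for each $i$. We say that $\rho$ has \emph{no outliers} if $\|\rho(a)\|\leq\max(\|\rho(a)\|_{\ess},\|\lambda(a)\|)$ for all $a\in\RR(\Gamma)$, where $\|\cdot\|_{\ess}$ is the essential norm.
\end{definition}

Approximations by finite quotient groups are homogeneous, and for homogeneous $\Sigma$ it suffices to test scalar weights (Lemma \ref{L:scalar}). A representation has no outliers as soon as each of its irreducible subrepresentations is tempered or has infinite multiplicity (Lemma \ref{L:outliers}).

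\begin{theorem}\label{T:entropy}
Let $\Gamma$ be a countably infinite group with sofic approximation $\Sigma$, and let $\rho$ be an orthogonal representation.
\begin{enumerate}
\item $\Sigma$ dominates $\rho$ if and only if $h_\Sigma(X_{\rho^{\oplus\infty}})\ne-\infty$. In that case $h_\Sigma(X_\rho)\neq-\infty$.
\item If $\rho$ has no outliers, or if $\Sigma$ is homogeneous, then
\[h_\Sigma(X_\rho)=\begin{cases}
-\infty,&\text{if $\Sigma$ does not dominate $\rho$},\\
0,&\text{if $\Sigma$ dominates $\rho$ and $\rho_a=0$},\\
\infty,&\text{if $\Sigma$ dominates $\rho$ and $\rho_a\ne0$}.
\end{cases}\]
\end{enumerate}
\end{theorem}

For residual chains the answer can be put in familiar terms. Recall that $\rho$ is \emph{weakly mixing} if it has no nonzero finite-dimensional subrepresentation, and is \emph{weakly contained} in $\kappa$ if $\|\rho(a)\|\le\|\kappa(a)\|$ for all $a\in\RR(\Gamma)$.

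\begin{cor}\label{C:chain}
Let $N_1\geq N_2\geq\cdots$ be finite-index normal subgroups of $\Gamma$ with trivial intersection. Let $\Sigma$ consist of the actions on $\Gamma/N_i$, and let $\kappa$ be the representation on $L^2(\varprojlim\Gamma/N_i)$. Then $h_\Sigma(X_\rho)\ne-\infty$ if and only if both of the following hold:
\begin{enumerate}
\item $\rho$ is weakly contained in $\kappa$;
\item $\rho$ is weakly mixing, or the chain fails property $(\tau)$, meaning that $\kappa$ has almost invariant vectors orthogonal to the constants.
\end{enumerate}
\end{cor}

One would like Theorem \ref{T:entropy}(2) to hold with no hypothesis. This is false, even for mixing representations.

\begin{theorem}\label{T:example}
There are a sofic approximation $\Sigma$ of the free group $\FF_2$ and a mixing orthogonal representation $\pi$ with $h_\Sigma(X_\pi)=\infty$ and $h_\Sigma(X_{\pi\oplus\pi})=-\infty$.
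\end{theorem}

So no condition on the weak equivalence class of $\rho$ can decide every case. When $\rho$ has outliers and $\Sigma$ is not homogeneous, we do not have an exact criterion. There we have the sufficient condition \eqref{E:dom}, and the necessary condition obtained from it by using the essential norm (Proposition \ref{P:nec}).

Let us describe the methods and their sources. Factor maps cannot give Theorem \ref{T:split} for nonamenable groups, so we construct an isomorphism directly. Over a free action $Y$, Murray--von Neumann comparison in the crossed product gives any subrepresentation of $\lambda$ an equivariant random orthonormal basis. This turns the Gaussian extension of $Y$ into a Bernoulli extension. We then remove $Y$ by letting two pieces of the action serve in turn as the base. Building isomorphisms over a common free factor is an idea of Bowen \cite{BowO}, developed by Seward \cite{SewB}. Moving independent labels between a complete section and the whole orbit is also a known device; see \cite{BTD}.

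It is known that $h_\Sigma\ne-\infty$ amounts to weak containment in an ultraproduct action (see \cite[Section 11.3]{BK}). The point of Theorem \ref{T:entropy} is that for Gaussian actions this becomes a semidefinite feasibility problem for covariance matrices, whose dual is \eqref{E:dom}. Sampling models from finite-dimensional Gaussian measures comes from \cite{Hayes}. The passage from Cartesian powers to random models, and the role of weak mixing, follow Austin \cite{Aus}; see also \cite{Aus2} for a purely linear entropy with a similar degenerate case. Austin also showed that a Cartesian square can have entropy $-\infty$ when the action itself does not, and proposed planted random graphs as a source of examples. Our proof of Theorem \ref{T:example} combines a planted model, as in \cite{Shr}, with the first moment count behind Bowen's $f$-invariant \cite{Bowf}.

\section{Preliminaries on Sofic Entropy and Gaussian Actions}

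A \emph{sofic approximation} is a sequence of maps $\sigma_i\colon\Gamma\to S_{d_i}$ with the following property. For all $g,h\in\Gamma$, the proportion of $v\in[d_i]=\{1,\dots,d_i\}$ with $\sigma_i(g)\sigma_i(h)v=\sigma_i(gh)v$ tends to $1$, and for $g\ne h$ so does the proportion with $\sigma_i(g)v\ne\sigma_i(h)v$. We always take $\sigma_i(e)$ to be the identity, which has no effect on entropy. Since $\Gamma$ is infinite, $d_i\to\infty$. On $\RR^d$ we use
\[\ip{x,y}=\frac1d\sum_vx(v)y(v),\qquad(\sigma(g)x)(v)=x(\sigma(g)^{-1}v).\]

The \emph{Gaussian action} of $\rho\colon\Gamma\to\mathcal O(\cH)$ is a measure-preserving action on a standard probability space $X_\rho$, with a linear isometry $\omega\colon\cH\to L^2(X_\rho)$. The $\omega(\xi)$ are centered Gaussian, generate the $\sigma$-algebra, and satisfy $\omega(\xi)\circ g^{-1}=\omega(\rho(g)\xi)$. This determines the action up to isomorphism, and direct sums correspond to products (see \cite{PS}). If $\rho(g)\xi\ne\xi$, then the fixed points of $g$ lie in the null set $\{\omega(\rho(g)\xi-\xi)=0\}$. So $X_\rho$ is essentially free when $\rho$ is faithful.

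For a countable family $\boldsymbol\xi=(\xi_l)_{l\in L}$ in $\cH$, let $\mu_{\boldsymbol\xi}$ be the law of $(\omega(\rho(g)\xi_l))_{g,l}$ on $\RR^{\Gamma\times L}$. Call $\boldsymbol\xi$ \emph{generating} if the vectors $\rho(g)\xi_l$ span a dense subspace. For a family $x=(x^l)_{l\in L}$ in $\RR^{d_i}$, let $P_x$ be the law of $((\sigma_i(g)x^l)(v))_{g,l}$, where $v\in[d_i]$ is uniformly random. Given an infinite $J\subseteq\NN$, \emph{microstates for $\boldsymbol\xi$ along $J$} are families $x_i$, $i\in J$, with $P_{x_i}\to\mu_{\boldsymbol\xi}$ weakly.

\begin{lemma}\label{L:micro}
If some generating family has microstates along some $J$, then $h_\Sigma(X_\rho)\ne-\infty$. Conversely, if $h_\Sigma(X_\rho)\ne-\infty$, then every countable family in $\cH$ has microstates along some $J$, and these can be chosen so that all mixed moments of $P_{x_i}$ converge to those of $\mu_{\boldsymbol\xi}$.
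\end{lemma}

\begin{proof}
Every family can be enlarged to a generating one. For generating $\boldsymbol\xi$, the action is isomorphic to the shift on $([-\infty,\infty]^L)^\Gamma$ with measure $\mu_{\boldsymbol\xi}$. By \cite[Section 3]{Aus}, its entropy is
\[\sup_{\varepsilon>0}\ \inf_{\mathcal O}\ \limsup_{i\to\infty}\frac1{d_i}\log\operatorname{cov}_\varepsilon\{x:P_x\in\mathcal O\},\]
where $\mathcal O$ runs over weak neighborhoods of $\mu_{\boldsymbol\xi}$ and $\operatorname{cov}_\varepsilon$ is a covering number for an averaged metric. This differs from $-\infty$ exactly when each of these sets is nonempty for infinitely many $i$. A diagonal argument gives the equivalence. If we truncate all entries at $\pm R$, then the mixed moments converge to those of the truncated Gaussian process. Letting $R=R_i\to\infty$ slowly enough gives the last claim.
\end{proof}

In particular, the property $h_\Sigma(X_\rho)\ne-\infty$ passes to subrepresentations.

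\section{Bernoulli Splitting}

In this section $\Gamma$ need not be sofic. We write $B$ for the Bernoulli shift $[0,1]^\Gamma$.

\subsection{Equivariant Orthonormal Bases}

The next lemma is the comparison theorem for projections in a crossed product. We prove it because we need it over $\RR$ and without ergodicity.

\begin{lemma}\label{L:basis}
Let $\Gamma\actson(Y,\nu)$ be an essentially free measure-preserving action on a standard probability space. Let $p\ne0$ be an orthogonal projection on $\ell^2(\Gamma)$ commuting with $\lambda$. There are a Borel set $A\subseteq Y$ and a bounded measurable map $\eta\colon Y\to p\ell^2(\Gamma)$ such that, for almost every $y$, the vectors
\[\lambda(g)\eta(g^{-1}y),\qquad g\in\Gamma_y:=\{g\in\Gamma:g^{-1}y\in A\},\]
form an orthonormal basis of $p\ell^2(\Gamma)$.
\end{lemma}

\begin{proof}
Let $M$ be the algebra of bounded measurable fields $(T_y)_{y\in Y}$ of operators on $\ell^2(\Gamma)$ with $T_{gy}=\lambda(g)T_y\lambda(g)^{-1}$, modulo null sets. It is closed under adjoints and fiberwise polar decomposition, and it contains the constant field $p$. Let $\mathcal I$ be the $\sigma$-algebra of invariant sets, and put $\Phi(T)=\EE(\ip{T_y\delta_e,\delta_e}\mid\mathcal I)$. For $E\in\mathcal I$, equivariance gives
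\[\int_E\|T_y\delta_e\|^2\,d\nu=\sum_g\int_E\ip{T_{g^{-1}y}\delta_{g^{-1}},\delta_e}^2\,d\nu=\int_E\|T_y^*\delta_e\|^2\,d\nu.\]
So $\Phi(T^*T)=\Phi(TT^*)$. For a projection $q\in M$, equivariance also shows that $\{y:q_y\neq0\}=\{\Phi(q)>0\}$ up to null sets.

Put $t=\ip{p\delta_e,\delta_e}\in(0,1]$. The ergodic components of $\nu$ are atomless, so there is a Borel set $A$ with $\EE(1_A\mid\mathcal I)=t$. Let $p_A\in M$ be the field of projections onto $\ell^2(\Gamma_y)$. Then $\Phi(p_A)=t=\Phi(p)$.

Take a maximal family of nonzero partial isometries in $M$ whose initial projections are pairwise orthogonal and lie under $p_A$, and whose final projections are pairwise orthogonal and lie under $p$. The family is countable because $\int\Phi\,d\nu$ is finite and faithful. Let $V$ be its sum, and set $q=p_A-V^*V$ and $r=p-VV^*$. Then $\Phi(q)=\Phi(r)$. By maximality and polar decomposition, $rTq=0$ for all $T\in M$.

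Suppose that $q$ and $r$ are not both zero. As $\Phi(q)=\Phi(r)$, there are $g,h\in\Gamma$ for which
\[S=\{y:q_y\delta_g\ne0\text{ and }r_y\delta_h\ne0\}\]
has positive measure. For a Borel set $C\subseteq Y$, define $T\in M$ by $T_y\delta_{kg}=1_C(k^{-1}y)\delta_{kh}$ for $k\in\Gamma$. For almost every $y$,
\[0=\ip{r_yT_yq_y\delta_g,\delta_h}=\sum_{k\in\Gamma}1_C(k^{-1}y)\ip{q_y\delta_g,\delta_{kg}}\ip{r_y\delta_h,\delta_{kh}}.\]
The series converges absolutely even without the indicators. Fix a refining sequence of finite Borel partitions of $Y$ that separates points, and let $C$ run through the atoms containing $y$. By freeness and dominated convergence, the sum tends to its $k=e$ term, which is $\|q_y\delta_g\|^2\|r_y\delta_h\|^2$. This is positive on $S$, a contradiction.

Hence $V_y$ maps $\ell^2(\Gamma_y)$ isometrically onto $p\ell^2(\Gamma)$. Put $\eta(y)=V_y\delta_e$, so that $\lambda(g)\eta(g^{-1}y)=V_y\delta_g$.
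\end{proof}

\begin{proposition}\label{P:absorb}
Let $\Gamma\actson Y$ be as in Lemma \ref{L:basis}, and let $0\ne\pi\ll\lambda$. Then $Y\times X_\pi\cong Y\times B$ by an isomorphism which is the identity on $Y$.
\end{proposition}

\begin{proof}
By polar decomposition, every nonzero subrepresentation of $\pi$ has a nonzero subrepresentation that embeds into $\lambda$. So $\pi$ is a countable direct sum of nonzero subrepresentations of $\lambda$. Isomorphisms over $Y$ can be multiplied over $Y$, and a finite or countable power of $B$ is isomorphic to $B$. We may therefore assume that $\pi$ is the restriction of $\lambda$ to $p\ell^2(\Gamma)$.

Take $A,\eta$ from Lemma \ref{L:basis}. The map $y\mapsto\omega(\eta(y))$ defines an element $W$ of $L^2(Y;L^2(X_\pi))=L^2(Y\times X_\pi)$. Put $W_g=W\circ g^{-1}$, so that $W_g(y,\cdot)=\omega(\lambda(g)\eta(g^{-1}y))$. Conditionally on $y$, the variables $W_g$ for $g\in\Gamma_y$ are independent standard Gaussians. Together with $y$ they generate the $\sigma$-algebra, since
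\[\omega(\xi)=\sum_{g\in\Gamma_y}\ip{\xi,\lambda(g)\eta(g^{-1}y)}W_g\qquad\text{in }L^2(Y\times X_\pi).\]

It remains to spread these variables over $\Gamma$. Enumerate $\Gamma$, starting with $e$. Let $c(y)$ be the first element of $\Gamma_y$, which is nonempty almost surely. The map $k\mapsto k\,c(k^{-1}y)$ sends $\Gamma$ to $\Gamma_y$ and fixes $\Gamma_y$ pointwise. So its fibers $C_y(g)$, $g\in\Gamma_y$, are nonempty and partition $\Gamma$. Order the elements $k\in C_y(g)$ by the position of $g^{-1}k$ in the enumeration. Then $C_{hy}(hg)=hC_y(g)$ as ordered sets.

For each $n\in\NN\cup\{\infty\}$, fix a measure isomorphism $\theta_n$ from $\RR$ with the standard Gaussian measure to $[0,1]^n$. Define $U(y,x)\in[0,1]^\Gamma$ by
\[U(y,x)\big|_{C_y(g)}=\theta_{|C_y(g)|}(W_g(y,x)),\qquad g\in\Gamma_y.\]
Then $U$ is measurable and equivariant. Conditionally on $y$, its coordinates are independent and uniform. The pair $(y,U)$ determines all $W_g$ with $g\in\Gamma_y$. Hence $(y,x)\mapsto(y,U(y,x))$ is the required isomorphism.
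\end{proof}

\subsection{Splitting of Gaussian Actions}

To use Proposition \ref{P:absorb}, we must find a free base inside the Gaussian action itself.

\begin{lemma}\label{L:faithful}
Let $\rho$ be faithful, and let $\pi\ll\lambda$ be a nonzero subrepresentation. Then $\pi$ has a nonzero subrepresentation whose orthogonal complement in $\rho$ is faithful.
\end{lemma}

\begin{proof}
Matrix coefficients of $\lambda^{\oplus\infty}$ vanish at infinity. So its nonzero subrepresentations have finite kernel and infinite dimension. None of them is irreducible. Otherwise, on complexifying, the finite von Neumann algebra of $\Gamma$ would have a type I factor as a direct summand. That summand would be a matrix algebra, and would give a finite-dimensional subrepresentation.

Splitting repeatedly, we find pairwise orthogonal nonzero invariant subspaces $\cK_1,\cK_2,\dots$ for $\pi$. Let $N_n$ be the kernel of $\rho$ on $\cH\ominus\cK_n$. For $n\geq2$, it lies in the finite kernel of $\rho$ on $\cK_1$. For $n\ne m$ we have $N_n\cap N_m=\ker\rho=\{e\}$. So all but finitely many $N_n$ are trivial.
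\end{proof}

\begin{proof}[Proof of Theorem \ref{T:split}]
The group $N$ lies in $\ker\rho_a$, so it is finite. The $N$-fixed vectors in $\ell^2(\Gamma)$ form the regular representation of $\Gamma/N$. We will not use the singularity of $\rho_s$, so we may replace $\Gamma$ by $\Gamma/N$ and assume that $\rho$ is faithful.

By Lemma \ref{L:faithful}, write $\rho_a=\pi_1\oplus\pi_2$ with $\pi_2\ne0$ and $\rho_s\oplus\pi_1$ faithful. Proposition \ref{P:absorb} with the free base $X_{\rho_s}\times X_{\pi_1}$ gives
\[X_\rho=X_{\rho_s}\times X_{\pi_1}\times X_{\pi_2}\cong X_{\rho_s}\times X_{\pi_1}\times B.\]
If $\pi_1=0$ we are done. Otherwise, Proposition \ref{P:absorb} with the free base $B$ gives $X_{\pi_1}\times B\cong B\times B\cong B$. Neither step changes the coordinate in $X_{\rho_s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:class}]
A nontrivial Bernoulli shift is faithful, and its Koopman representation on functions of mean zero is $\ll\lambda$. Since $\rho$ embeds into that representation for $X_\rho$, the conditions in (1) are necessary. Sufficiency in (1) and (2) follows from Theorem \ref{T:split}.

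For necessity in (2), note that $\ker\rho$ is the kernel of the action. By the Wiener chaos decomposition and Fell's absorption principle, the representation on $L^2(X_\rho)\ominus L^2(X_{\rho_s})$ is $\ll\lambda$. So the singular part of $L^2(X_\rho)$ lies in $L^2(X_{\rho_s})$. It contains the first chaos of $X_{\rho_s}$, so it generates exactly the factor $X_{\rho_s}$. Thus this factor is an isomorphism invariant of the action, and it is proper exactly when $\rho_a\ne0$.
\end{proof}

\section{Entropy of Gaussian Actions}

We now fix a sofic approximation $\Sigma$. For a unit vector $\xi\in\cH$, put $\varphi_\xi(g)=\ip{\rho(g)\xi,\xi}$. By a \emph{cyclic decomposition} of $\rho$ we mean a generating family of unit vectors whose cyclic subspaces are pairwise orthogonal. We often omit the index $i$.

\subsection{Microstates from Covariance Matrices}

\begin{definition}
A positive definite function $\varphi\colon\Gamma\to\RR$ with $\varphi(e)=1$ is \emph{realized along} an infinite set $J\subseteq\NN$ if there are positive semidefinite matrices $Q_i\in M_{d_i}(\RR)$, $i\in J$, with
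\begin{align}
\frac1{d_i}\sum_v\big|Q_i(\sigma_i(g)^{-1}v,v)-\varphi(g)\big|&\to0\quad\text{for all }g\in\Gamma,\label{E:Q1}\\
\frac1{d_i^2}\sum_{u,v}Q_i(u,v)^2&\to0.\label{E:Q2}
\end{align}
\end{definition}

For uniformly random $v$, soficity and \eqref{E:Q1} imply that
\begin{equation}\label{E:Q3}
Q_i(\sigma_i(g)^{-1}v,\sigma_i(h)^{-1}v)\to\varphi(h^{-1}g)\quad\text{in probability, for all }g,h\in\Gamma.
\end{equation}

\begin{lemma}\label{L:sample}
Let $(\xi_l)$ be a cyclic decomposition of $\rho$. If all $\varphi_{\xi_l}$ are realized along the same $J$, then $h_\Sigma(X_{\rho^{\oplus\infty}})\ne-\infty$ and $h_\Sigma(X_\rho)\ne-\infty$.
\end{lemma}

\begin{proof}
The hypothesis passes to $\rho^{\oplus\infty}$, so it is enough to treat $\rho$. Let $Q_i^l$ realize $\varphi_{\xi_l}$. Let the $x_i^l$ be independent centered Gaussian vectors with covariances $Q_i^l$, and write $\Pi_v=((\sigma_i(g)x_i^l)(v))_{g,l}$. For fixed $v,v'$, the pair $(\Pi_v,\Pi_{v'})$ is centered Gaussian.

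Choose $v,v'$ independently and uniformly. By \eqref{E:Q3} and \eqref{E:Q2}, each entry of the covariance of $(\Pi_v,\Pi_{v'})$ converges in probability to the corresponding entry for $\mu_{\boldsymbol\xi}\otimes\mu_{\boldsymbol\xi}$. The Gaussian integral of a bounded continuous function of finitely many coordinates is a bounded continuous function of the covariance. So for every such real function $f$,
\[\EE\int f\,dP_{x_i}\to\int f\,d\mu_{\boldsymbol\xi},\qquad\EE\Big(\int f\,dP_{x_i}\Big)^2\to\Big(\int f\,d\mu_{\boldsymbol\xi}\Big)^2.\]
By Chebyshev's inequality, $P_{x_i}\to\mu_{\boldsymbol\xi}$ in probability. Hence microstates exist, and Lemma \ref{L:micro} applies.
\end{proof}

\begin{proposition}\label{P:dual}
If $\Sigma$ dominates $\rho$, then there is a single $J$ along which $\varphi_\xi$ is realized for every unit vector $\xi$.
\end{proposition}

\begin{proof}
Choose finite sets $F_n\ni e$ increasing to $\Gamma$. Choose $i_1<i_2<\cdots$ with $d_{i_n}\ge n$ so that \eqref{E:dom} holds at $i_n$ for $(F,k,\varepsilon)=(F_n,n,1/n)$. Let $J=\{i_n\}$. Fix $\varphi=\varphi_\xi$ and $n$, and write $d=d_{i_n}$, $\sigma=\sigma_{i_n}$. Consider the compact convex set
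\[K=\{Q\in M_d(\RR):\|Q\|\le d/n,\ \tr|Q|\le1\}.\]
For any $T\in M_d(\RR)$, the singular value decomposition gives a $Q\in K$ with $\tr(TQ)=\frac1n\sum_{j\leq n}s_j(T)\geq s_n(T)$. Let $D$ range over the weights on $F_n$. By the minimax theorem,
\begin{align*}
\min_{Q\in K}\sum_{g\in F_n}\frac1d\sum_v\big|\varphi(g)-Q(\sigma(g)^{-1}v,v)\big|
&=\min_{Q\in K}\max_D\Big(\ip{\rho(\overline D)\xi,\xi}-\tr(\sigma(D)Q)\Big)\\
&\le\max_D\Big(\|\rho(\overline D)\|-s_n(\sigma(D))\Big)\le\frac1n.
\end{align*}

Let $Q$ be a minimizer. We show that $|Q|$ does almost as well. The term $g=e$ gives $\tr Q\geq1-1/n$. Write $Q=O|Q|$ with $O$ orthogonal. The Cauchy--Schwarz inequality, applied to $Q-|Q|=(O-1)|Q|^{1/2}\cdot|Q|^{1/2}$, gives
\[\tr\big|Q-|Q|\big|\le(2\tr|Q|-2\tr Q)^{1/2}(\tr|Q|)^{1/2}\le\sqrt{2/n}.\]
Every matrix $T$ satisfies $\frac1d\sum_v|T(\sigma(g)^{-1}v,v)|\le\tr|T|$. So for $Q_{i_n}=|Q|$ and $g\in F_n$, the expression in \eqref{E:Q1} is at most $1/n+\sqrt{2/n}$. The expression in \eqref{E:Q2} equals $d^{-1}\tr(|Q|^2)\le d^{-1}\|Q\|\tr|Q|\le1/n$.
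\end{proof}

\subsection{Singular Values from Microstates}

We will use the following bound. If $\|T\|\le C$ and $k\le m\le d$, then
\begin{equation}\label{E:KF}
\frac1m\sum_{j\le m}s_j(T)\le s_k(T)+\frac{Ck}m.
\end{equation}

\begin{proposition}\label{P:nec}
Suppose that $h_\Sigma(X_\rho)\ne-\infty$. Then for all finite $F\subseteq\Gamma$, $k\in\NN$ and $\varepsilon>0$ there are infinitely many $i$ such that
\[\|\rho(\overline D)\|_{\ess}\le s_k(\sigma_i(D))+\varepsilon\qquad\text{for every weight $D$ on $F$.}\]
\end{proposition}

\begin{proof}
We prove this with $5\varepsilon$ in place of $\varepsilon$. Choose $m\geq k$ with $|F|(\sqrt{2/m}+k/m)<\varepsilon$. Let $\mathcal N$ be a finite $\varepsilon$-net of $[-1,1]^F\subseteq\RR(\Gamma)$ for the $\ell^1$-norm. Weights with $\overline D$ within $\varepsilon$ of some $a\in\mathcal N$ having $\|\rho(a)\|_{\ess}\le\varepsilon$ satisfy the inequality trivially.

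For each other $a\in\mathcal N$, the spectral subspace of $|\rho(a)|$ above $\|\rho(a)\|_{\ess}-\varepsilon$ is infinite-dimensional. Using the polar decomposition of $\rho(a)$, choose orthonormal systems $\xi_1,\dots,\xi_m$ and $\eta_1,\dots,\eta_m$ with $\ip{\rho(a)\xi_j,\eta_j}\geq\|\rho(a)\|_{\ess}-\varepsilon$. By Lemma \ref{L:micro}, the finite family of all these vectors, for all $a$, has microstates with convergent moments along some $J$.

Fix $a$, and let $x^j,y^j$ be the microstates of $\xi_j,\eta_j$. For $g\in F$ put
\[c_g=\frac1m\sum_j\ip{\rho(g)\xi_j,\eta_j},\qquad f_g(v)=\frac1m\sum_j(\sigma_i(g)x^j)(v)\,y^j(v).\]
Then $\|f_g-c_g\|^2$ converges to the variance of $\frac1m\sum_j\omega(\rho(g)\xi_j)\omega(\eta_j)$. By Wick's formula and Bessel's inequality, this variance is
\[\frac1{m^2}\Big(m+\sum_{j,l}\ip{\rho(g)\xi_j,\eta_l}\ip{\rho(g)\xi_l,\eta_j}\Big)\le\frac2m.\]
So, uniformly over weights $D$,
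\[\sum_{g\in F}\tr(D_g)c_g\le\frac1m\sum_j\ip{\sigma_i(D)x^j,y^j}+|F|\sqrt{2/m}+o(1).\]
The systems $(x^j)$ and $(y^j)$ are within $o(1)$ of orthonormal systems, and $\|\sigma_i(D)\|\le|F|$. By Ky Fan's maximum principle and \eqref{E:KF}, the right side is at most $s_k(\sigma_i(D))+\varepsilon+o(1)$. If $\|\overline D-a\|_1\le\varepsilon$, the left side is at least $\|\rho(a)\|_{\ess}-2\varepsilon\geq\|\rho(\overline D)\|_{\ess}-3\varepsilon$. As $\mathcal N$ is finite, the claim holds for all large $i\in J$.
\end{proof}

\begin{lemma}\label{L:outliers}
If every irreducible subrepresentation of $\rho$ is tempered (weakly contained in $\lambda$) or has infinite multiplicity, then $\rho$ has no outliers.
\end{lemma}

\begin{proof}
Suppose that $\|\rho(a)\|>\max(\|\rho(a)\|_{\ess},\|\lambda(a)\|)$. The eigenspace $E$ of $\rho(a^*a)$ for $\|\rho(a)\|^2$ is nonzero and finite-dimensional. Let $\cK$ be the closed invariant subspace it generates. The commutant of $\rho|_{\cK}$ preserves $E$ and acts faithfully on it, so this commutant is finite-dimensional. Thus $\cK$ has an irreducible summand, and that summand meets $E$ nontrivially. It is not tempered because $\|\rho(a)\|>\|\lambda(a)\|$, and it has finite multiplicity in $\rho$ because $\dim E<\infty$.
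\end{proof}

\subsection{Homogeneous Sofic Approximations}

In this subsection $\Sigma$ is homogeneous. To \emph{symmetrize} a matrix is to average its conjugates under the centralizer of $\sigma_i(\Gamma)$. This preserves positivity and the numbers $\tr(\sigma_i(g)Q)$, and it increases no unitarily invariant norm. By transitivity, a symmetrized matrix satisfies
\begin{equation}\label{E:sym}
Q(\sigma_i(g)^{-1}v,v)=\tr(\sigma_i(g)Q)\qquad\text{for all }g,v.
\end{equation}

\begin{lemma}\label{L:scalar}
A homogeneous $\Sigma$ dominates $\rho$ if and only if for all finite $S\subseteq\RR(\Gamma)$, $m\in\NN$ and $\varepsilon>0$ there are infinitely many $i$ with $\|\rho(a)\|\le s_m(\sigma_i(a))+\varepsilon$ for all $a\in S$.
\end{lemma}

\begin{proof}
For necessity, rescale and use scalar weights. For sufficiency, note that the symmetrization of $\sigma_i(D)$ is $\sigma_i(\overline D)$. Since $T\mapsto\sum_{j\le m}s_j(T)$ is a unitarily invariant norm, \eqref{E:KF} gives $s_m(\sigma_i(\overline D))\le s_k(\sigma_i(D))+|F|k/m$. Now take $m$ large and let $S$ be a fine net in $[-1,1]^F$.
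\end{proof}

\begin{lemma}\label{L:upgrade}
Let $\xi\in\cH$ be a unit vector. Suppose that there are positive semidefinite $Q_i$, $i\in J$, with $\tr(\sigma_i(g)Q_i)\to\varphi_\xi(g)$ for all $g$. If $\rho$ is weakly mixing, or if the constant function $1$ is realized along $J$, then $\varphi_\xi$ is realized along $J$.
\end{lemma}

\begin{proof}
Symmetrize $Q_i$. Then \eqref{E:Q1} holds by \eqref{E:sym}, and $|Q_i(u,v)|\le\tr Q_i\to1$ for all $u,v$. If $R_i$ realizes $1$, then the entrywise product of $Q_i$ and $R_i$ is positive semidefinite and satisfies both \eqref{E:Q1} and \eqref{E:Q2}.

Suppose instead that $\rho$ is weakly mixing. Write $Q_i(u,v)=\ip{\zeta_u,\zeta_v}$ for vectors $\zeta_u$ in a Hilbert space. For a finitely supported probability measure $\alpha$ on $\Gamma$, convexity and \eqref{E:Q3} give
\begin{align*}
\frac1{d_i^2}\sum_{u,v}Q_i(u,v)^2=\Big\|\frac1{d_i}\sum_v\zeta_v^{\otimes2}\Big\|^2
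&\le\frac1{d_i}\sum_v\Big\|\sum_g\alpha(g)\zeta_{\sigma_i(g)^{-1}v}^{\otimes2}\Big\|^2\\
&\longrightarrow\sum_{g,h}\alpha(g)\alpha(h)\varphi_\xi(h^{-1}g)^2=\Big\|\sum_g\alpha(g)(\rho(g)\xi)^{\otimes2}\Big\|^2.
\end{align*}
Since $\rho\otimes\rho$ has no nonzero invariant vector, the closed convex hull of the orbit of $\xi^{\otimes2}$ contains $0$. So the limit can be made arbitrarily small, and \eqref{E:Q2} follows.
\end{proof}

\begin{proposition}\label{P:homog}
If $\Sigma$ is homogeneous and $h_\Sigma(X_\rho)\ne-\infty$, then $h_\Sigma(X_{\rho^{\oplus\infty}})\ne-\infty$.
\end{proposition}

\begin{proof}
Take a cyclic decomposition $(\xi_l)$. If $\rho$ is not weakly mixing, also take an orthonormal basis $\eta_1,\dots,\eta_n$ of a nonzero finite-dimensional invariant subspace. Let $x_i^l,y_i^j$ be microstates for this whole family along $J$, with convergent moments. The matrices $Q_i^l(u,v)=x_i^l(u)x_i^l(v)$ satisfy $\tr(\sigma_i(g)Q_i^l)\to\varphi_{\xi_l}(g)$. By Lemmas \ref{L:upgrade} and \ref{L:sample}, it remains to realize $1$ along $J$ when $\rho$ is not weakly mixing.

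The function $Z=\sum_j\omega(\eta_j)^2$ is $\Gamma$-invariant and has an atomless law. Put $w_i=\sum_j(y_i^j)^2$. For uniformly random $v$ and each $g$,
\begin{equation}\label{E:invariant}
\big(w_i(\sigma_i(g)^{-1}v),w_i(v)\big)\to(Z,Z)\quad\text{in law.}
\end{equation}
For $t>0$, the matrix $R_i(u,v)=\exp(-t(w_i(u)-w_i(v))^2)$ is positive semidefinite. By \eqref{E:invariant} it satisfies \eqref{E:Q1} with $\varphi=1$. The expression in \eqref{E:Q2} converges to $\EE\exp(-2t(Z-Z')^2)$, where $Z'$ is an independent copy of $Z$. This tends to $0$ as $t\to\infty$. Taking $t=t_i\to\infty$ slowly enough realizes $1$.
\end{proof}

\subsection{The Entropy Formula}

\begin{proof}[Proof of Theorem \ref{T:entropy}]
(1) If $\Sigma$ dominates $\rho$, apply Proposition \ref{P:dual} and Lemma \ref{L:sample}. For the converse, apply Proposition \ref{P:nec} to $\rho^{\oplus\infty}$, using $\|\rho^{\oplus\infty}(a)\|_{\ess}=\|\rho(a)\|$.

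(2) By (1) and \eqref{E:Hayes}, we need only show that $h_\Sigma(X_\rho)\ne-\infty$ implies domination. For homogeneous $\Sigma$ this follows from Proposition \ref{P:homog} and (1). Suppose that $\rho$ has no outliers, and put $\rho'=\rho\oplus\lambda^{\oplus\infty}$. It has the same singular part as $\rho$, so $h_\Sigma(X_{\rho'})\ne-\infty$ by \eqref{E:Hayes}. Moreover
\[\|\rho(a)\|\le\max(\|\rho(a)\|_{\ess},\|\lambda(a)\|)=\|\rho'(a)\|_{\ess}.\]
So Proposition \ref{P:nec}, applied to $\rho'$, gives \eqref{E:dom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:chain}]
Right translations show that $\Sigma$ is homogeneous. The spaces $\ell^2(\Gamma/N_i)$ increase, and their union is dense in the space of $\kappa$.

Suppose that $h_\Sigma(X_\rho)\ne-\infty$. Then $\Sigma$ dominates $\rho$, so $\|\rho(a)\|\le\sup_i\|\sigma_i(a)\|=\|\kappa(a)\|$. If $\rho$ is not weakly mixing, take $w_i$ as in \eqref{E:invariant}. After subtracting their means, the functions $\arctan w_i$ are almost invariant and have norms bounded away from $0$ for large $i\in J$. So $(\tau)$ fails.

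Conversely, assume (1) and (2). By (1) and the Hahn--Banach theorem, each $\varphi_\xi$ is a pointwise limit of convex combinations of functions $g\mapsto\ip{\kappa(g)f,f}$, with $f$ a unit vector in some $\ell^2(\Gamma/N_i)$. Since these spaces increase, there are positive semidefinite $Q_i$ with $\tr(\sigma_i(g)Q_i)\to\varphi_\xi(g)$ along $J=\NN$. By Lemmas \ref{L:upgrade} and \ref{L:sample}, it remains to realize $1$ along $\NN$ when $(\tau)$ fails.

The only invariant vectors of $\kappa$ are the constants. So an almost invariant sequence of unit vectors orthogonal to the constants tends weakly to $0$. Hence, for given $m$, finite $F$ and $\varepsilon>0$, and for all large $i$, there are orthonormal $f_1,\dots,f_m\in\ell^2(\Gamma/N_i)$ with $\ip{\sigma_i(g)f_j,f_j}\geq1-\varepsilon$ for $g\in F$. Let $R_i$ be the symmetrization of $\frac1m\sum_jf_j(u)f_j(v)$. For this matrix, the expression in \eqref{E:Q1} with $\varphi=1$ is at most $\varepsilon$ for $g\in F$, and the expression in \eqref{E:Q2} is at most $1/m$. A diagonal argument finishes the proof.
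\end{proof}

\subsection{An Example with Outliers}

We finish by proving Theorem \ref{T:example}. The idea is that planting one Gaussian microstate in a random pair of permutations has a fixed exponential cost, whereas $k$ independent microstates have a cost proportional to $k$.

For a probability vector $\beta$ on $A\times A$, with $A$ finite and both marginals equal to $\alpha$, let $I(\beta)=2H(\alpha)-H(\beta)$ be its mutual information. Given a coloring $\chi\colon[n]\to A$, the \emph{type} of $\tau\in S_n$ is the law of $(\chi(v),\chi(\tau v))$ for uniform $v$. If $\chi$ has law $\alpha$ and $n\beta$ is integral, then the proportion of permutations of type $\beta$ is
\begin{equation}\label{E:count}
\frac{\prod_j((n\alpha_j)!)^2}{n!\prod_{j,l}(n\beta_{jl})!}=\exp\big(-nI(\beta)+O(\log n)\big),
\end{equation}
where the implied constant depends only on $|A|$.

\begin{proof}[Proof of Theorem \ref{T:example}]
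Let $g_1,g_2$ freely generate $\FF_2$, and let $0<c<1$. Let $(Z_g)$ be the stationary Gaussian Markov chain on the Cayley tree with standard marginals and correlation $c$ along edges. Its covariance $c^{|h^{-1}g|}$ is Haagerup's positive definite function \cite{Haa}. It defines a mixing representation $\rho$ with a cyclic vector $\xi$ such that $(Z_g)$ has law $\mu_\xi$. We identify a pair $(\tau_1,\tau_2)\in S_n^2$ with the homomorphism $\sigma$ given by $\sigma(g_t)=\tau_t^{-1}$.

\emph{Step 1: many independent microstates are very unlikely.} Let $\beta_0$ be the joint law of the signs of $Z_e$ and $Z_{g_1}$. As $c\to1$ we have $I(\beta_0)\to\log2$. Fix $c$ with $I(\beta_0)>\frac34\log2$. Put $I_0=-\frac12\log(1-c^2)$, and fix $k$ with $\frac k2\log2>2I_0+3$. Choose a neighborhood $\mathcal O$ of $\beta_0^{\otimes k}$ on which $I>\frac{3k}4\log2$.

Call $(\tau_1,\tau_2)$ \emph{bad} if, for some coloring $[n]\to\{\pm1\}^k$, both $\tau_1$ and $\tau_2$ have type in $\mathcal O$. There are $2^{kn}$ colorings and polynomially many types. By \eqref{E:count}, the proportion of bad pairs is at most
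\begin{equation}\label{E:bad}
\exp\big(-\tfrac{nk}2\log2+O(\log n)\big).
\end{equation}
Taking signs of microstates shows that $h_\Sigma(X_{\rho^{\oplus k}})=-\infty$ for any sofic approximation $\Sigma$ made of pairs that are not bad.

\emph{Step 2: discretization.} Let $G$ be the standard normal distribution function, and let $w$ be the density of $(G(Z_e),G(Z_{g_1}))$ on $[0,1]^2$. It is symmetric, positive and doubly stochastic, and $\int w\log w=I_0$. Average $w$ over the squares of the $m\times m$ grid. By Jensen's inequality this does not increase $\int w\log w$. After a small perturbation we obtain symmetric, positive, doubly stochastic step functions $w_m$ with rational values, such that
\[\|w_m-w\|_1\to0,\qquad\int w_m\log w_m\le I_0+\tfrac12.\]
Let $\beta_m(j,l)$ be the integral of $w_m$ over the $(j,l)$ square. Then $\beta_m$ has uniform marginals and $I(\beta_m)\le I_0+\frac12$.

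Let $\mu_m$ be the law of the tree-indexed Markov chain with edge law $\beta_m$, where the color $j$ is relabeled as $z_m(j)=G^{-1}((j-\frac12)/m)$. On a subtree with $r$ edges, the laws of the chains with kernels $w_m$ and $w$ differ in $L^1$ by at most $r\|w_m-w\|_1$, as one sees by changing one edge at a time. Hence $\mu_m\to\mu_\xi$ weakly.

\emph{Step 3: planting.} Fix $m$, and let $n\to\infty$ through integers with $n\beta_m$ integral. Fix $\chi\colon[n]\to[m]$ with equal color classes. Choose $\tau_1,\tau_2$ independently and uniformly among the permutations of type $\beta_m$. By \eqref{E:count}, these make up a proportion at least $e^{-n(I_0+1)}$ of $S_n$ for large $n$. By \eqref{E:bad} and the choice of $k$, the pair is bad with probability at most $\exp(-n+O(\log n))$.

Pick two independent uniform vertices, and reveal the balls of a fixed radius around them one edge at a time. Suppose we ask for a new value $\tau_t(v)$, where $v$ has color $j$. The conditional law of $\tau_t$ is invariant under color-preserving permutations of the unused arguments, and of the unused values. So $\tau_t(v)$ has color $l$ with probability $m\beta_m(j,l)+O(1/n)$. Given its color, it is uniform among the unused values of that color. The same holds for $\tau_t^{-1}$. Therefore, with probability $1-O(1/n)$, the two balls are disjoint trees, and their colorings are asymptotically independent samples of the Markov chain.

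By Markov's and Chebyshev's inequalities, the following hold in probability: the proportion of points fixed by $\sigma(g)$ tends to $0$ for each $g\ne e$, and $P_{z_m\circ\chi}\to\mu_m$.

\emph{Step 4: conclusion.} For each $m$, choose $n$ large and a typical planted pair. This gives a sofic approximation $\Sigma$ with no bad pair, along which $\xi$ has microstates. So $h_\Sigma(X_\rho)\ne-\infty$ and $h_\Sigma(X_{\rho^{\oplus k}})=-\infty$. Let $l$ be the largest integer with $h_\Sigma(X_{\rho^{\oplus l}})\ne-\infty$, so that $1\le l<k$. The representation $\pi=\rho^{\oplus l}\oplus\lambda$ is mixing, and $h_\Sigma(X_\pi)=\infty$ by \eqref{E:Hayes}. Since $\pi\oplus\pi$ contains $\rho^{\oplus(l+1)}$, we have $h_\Sigma(X_{\pi\oplus\pi})=-\infty$.
\end{proof}

By Theorem \ref{T:entropy}(1), this $\Sigma$ does not dominate $\pi$, although $h_\Sigma(X_\pi)=\infty$.

\end{document}
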